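\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Zi}{Z_\infty}
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
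\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Berry--Esseen bounds for interacting RSPs]{Interacting Reinforced Stochastic Processes:\\ Berry--Esseen Bounds and Exact Rates\\ for the Weighted Empirical Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a finite network of interacting reinforced stochastic processes, with personal inclinations $\bZ_n$ and weighted empirical means $\bN_n$. Aletti, Crimaldi and Ghiglietti proved a stable central limit theorem for $(\bZ_n,\bN_n)$ when the step sizes decay polynomially. We prove a Berry--Esseen inequality over convex sets for this theorem. It holds for arbitrary weights, for every reinforcement sequence with $\sum r_n=\infty$ and $\sum r_n^2<\infty$, and for every adjacency matrix having $1$ as a simple eigenvalue. For initial inclinations in $(0,1)$, the bound tends to zero if and only if the central limit theorem holds. For polynomial step sizes we find the exact order of the error, with matching upper and lower bounds. The upper bounds also apply to the associated confidence intervals and tests.
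\end{abstract}

\maketitle

\noindent{\em AMS classification:} 60F05, 60K35, 60G42; 62E17.

\section{Framework, model and motivations}

In a network of reinforced stochastic processes, $N$ agents repeatedly choose between two actions, and each choice makes the same choice more likely in the future. The agents synchronize on a common random limit. Inference on this limit, and on the network itself, rests on a normal approximation. The subject of this paper is the accuracy of that approximation.

Let $W$ be an $N\times N$ matrix with non-negative entries and $W^\top\one=\one$. Let $(r_n)_{n\ge1}$ be a sequence in $(0,1)$ and let $\bZ_0$ be a random vector in $[0,1]^N$. Given $\cF_{n-1}=\sigma(\bZ_0,\bX_1,\dots,\bX_{n-1})$, the {\em actions} $X_{n,1},\dots,X_{n,N}\in\{0,1\}$ are independent, and
\begin{equation}\label{model}
E[\bX_n|\cF_{n-1}]=\mathbf p_n:=W^\top\bZ_{n-1},\qquad \bZ_n=(1-r_n)\bZ_{n-1}+r_n\bX_n .
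\end{equation}
The entries of $\bZ_n$ are the {\em personal inclinations}. For weights $a_k>0$, put $\bar a_n=\sum_{k\le n}a_k$ and $q_n=a_n/\bar a_n$. The {\em weighted empirical means} are
\[
\bN_n=\frac1{\bar a_n}\sum_{k=1}^na_k\bX_k=(1-q_n)\bN_{n-1}+q_n\bX_n,\qquad \bN_0=\mathbf 0 .
\]
We write $\bY_n=(\bZ_n^\top,\bN_n^\top)^\top$.

Central limit theorems (CLTs) for the inclinations were obtained in \cite{CDLM,ACG17}, and for the ordinary empirical means in \cite{ACG19}. Our starting point is the main theorem of Aletti, Crimaldi and Ghiglietti \cite[Theorem 3.2]{ACG}. It assumes that $W$ is irreducible and diagonalizable, that $r_n\sim cn^{-\gamma}$ and $q_n\sim qn^{-\nu}$ with $\gamma,\nu\in(1/2,1]$, and some further conditions on these sequences. It states that $n^{\min\{\nu/2,\gamma-1/2\}}(\bY_n-\Zi\one)$ converges stably to a Gaussian kernel, where $\Zi$ is the common limit. Yang, Jiang, Hu and Bai \cite{YJHB} later treated hierarchical, non-diagonalizable matrices for the ordinary means. The first-order behavior for general $(r_n)$ is described in \cite{ACGfirst,ACGpol}. To our knowledge, no bound on the error in these CLTs is available.

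General martingale bounds \cite{HH81,Bol,Mou} are not sharp enough here. The fluctuation of the quadratic variation enters them with a power at most $1/2$, and in general this cannot be improved \cite{Mou}. The bounds for stochastic approximation in \cite{SZ,But} concern a deterministic limit. In \eqref{model} the limit is random, it determines the variance, and it is correlated with the fluctuations.

We obtain three results.
\begin{itemize}
\item Theorem \ref{th-BE} is a non-asymptotic Berry--Esseen inequality for every linear statistic of the system. It requires no regularity of $(r_n)$ or of the weights.
\item Theorem \ref{th-iff} gives a necessary and sufficient condition for the stable CLT. The bound of Theorem \ref{th-BE} vanishes exactly under this condition.
\item Theorem \ref{th-exact} gives the exact order of the error for polynomial step sizes, on a range of parameters that contains that of \cite{ACG}. For instance, when $\gamma<1$ and $0<\nu<1$, the order is $n^{-\nu/2}+n^{1/2-\gamma}$.
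\end{itemize}

The proof cuts a statistic at a time before which only a fixed part of its variance has accumulated. After that time we represent the actions by a random forest, given which the statistic is a sum of independent terms. This device is known for the elephant random walk \cite{Kur}. It was used for normal approximation by Igelbrink and Wakolbinger \cite{IW} and by Hu \cite{Hu}. Here we never estimate the trees directly: we recover their moments by running the same forest from other initial states. Before the cut we use Lindeberg's replacement method, in the spirit of \cite{Bol,Rol}, and a monotone coupling controls the dependence on $\Zi$.

Section \ref{sec-notation} fixes the notation. Sections \ref{sec-main} and \ref{sec-stat} state the results and their statistical consequences, which are proved in Sections \ref{sec-proofs} and \ref{sec-proofs-stat}. Appendix \ref{app-comp} contains the deterministic computations, and Appendix \ref{app-tools} states the results quoted from the literature.

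\section{Notation and assumptions}\label{sec-notation}

We denote by $|\cdot|$ the Euclidean norm of a vector or of the entries of a matrix, and by $\|\cdot\|_p$ the $L^p$ norm. The vector $G$ is standard Gaussian, with law $\Phi$. We put $\sigma(z)=\sqrt{z(1-z)}$, and a ratio with zero denominator is set equal to zero. The following assumption is in force throughout.

\begin{ass}\label{ass1}
The eigenvalue $1$ of $W$ is simple, $\sum_nr_n=\infty$ and $\sum_nr_n^2<\infty$.
\end{ass}

For irreducible $W$ these conditions on $(r_n)$ lose nothing. Synchronization from a non-trivial initial state requires $\sum r_n=\infty$ \cite{ACGfirst}. If it occurs and $\sum r_n^2=\infty$, then $\sigma(\Zi)=0$ almost surely \cite{ACGpol}.

Let $\pi$ be the probability vector with $W\pi=\pi$. Set
\[
L=I-W,\qquad \Pi=\pi\one^\top,\qquad \cH=\{x:\one^\top x=0\},\qquad \Psi_{i,k}=\prod_{t=i+1}^k(I-r_tL).
\]
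The restriction $L_0$ of $L$ to $\cH$ has eigenvalues with positive real parts, the smallest of which we call $\alpha^*$. Let $\bxi_k=\bX_k-\mathbf p_k$, $\tZ_k=\pi^\top\bZ_k$ and $\tN_k=\pi^\top\bN_k$. Then $(\tZ_k)$ is a bounded martingale, with limit $\Zi$, and
\begin{equation}\label{linear}
\bZ_k=\Psi_{0,k}^\top\bZ_0+\sum_{i=1}^kr_i\Psi_{i,k}^\top\bxi_i,\qquad \Zi=\tZ_0+\sum_{i\ge1}r_i\pi^\top\bxi_i .
\end{equation}
Since $\tN_k-\tZ_k=(1-q_k)(\tN_{k-1}-\tZ_{k-1})+(q_k-r_k)\pi^\top\bxi_k$ and $q_1=1$, we also have
\begin{equation}\label{perron}
\tN_n-\Zi=\sum_{k\ge1}d_{n,k}\pi^\top\bxi_k,\qquad
d_{n,k}=\begin{cases}(q_k-r_k)\bar a_k/\bar a_n,&k\le n,\\-r_k,&k>n.\end{cases}
\end{equation}
The terms with $k\le n$ add up to $\tN_n-\tZ_n$.

The speed of synchronization is measured by the deterministic quantities
\[
\rho_k^2=|\pi|^2\sum_{i>k}r_i^2,\qquad
e_k^2=N|\Psi_{0,k}-\Pi|^2+\sum_{i=1}^kr_i^2|\Psi_{i,k}-\Pi|^2+N\rho_k^2,\qquad
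\varepsilon_k=\sup_{i\ge k-1}e_i .
\]
We check in Appendix \ref{app-sync} that $\varepsilon_k\downarrow0$. By \eqref{linear} and $|\Pi|^2=N|\pi|^2$,
\begin{equation}\label{eps}
\|\bZ_k-\Zi\one\|_2\le e_k,\qquad \|p_{k,j}-\Zi\|_2\le\varepsilon_k,\qquad
\sum_{i=m+1}^kr_i^2|\Psi_{i,k}|^2\le4\varepsilon_{m+1}^2 .
\end{equation}

A {\em linear statistic} of dimension $d$ is a random vector
\[
S=\beta+\sum_{k\ge1}B_k\bxi_k,\qquad \beta=B_0\bZ_0,
\]
with deterministic $d\times N$ matrices $B_k$ such that $\sum|B_k|^2<\infty$. We put $\Sigma(S)=\sum_{k\ge1}B_kB_k^\top$ and call $S$ {\em standardized} if $\Sigma(S)=I$. By \eqref{linear}, every finite linear combination of actions, inclinations and $\Zi$ is a linear statistic. For $l\ge0$ define
\begin{gather*}
\iota_l(S)=\|\beta\|_\infty+\sqrt N\sum_{k=1}^l|B_k|,\qquad
\cR_l(S)=\iota_l(S)+\sum_{k\ge1}|B_k|^2\varepsilon_k+\sum_{k\ge1}|B_k|^3,\\
\delta_l(S)=\cR_l(S)+\sum_{k\ge1}r_k|B_k| .
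\end{gather*}

Gaussian fluctuations occur on $\Omega_0=\{0<\Zi<1\}$. For $0<\eta<1/4$, let $\mathcal D_\eta$ be the set of $C^2$ functions $g$ that vanish outside $[2\eta,1-2\eta]$ and satisfy $|g|,|g'|,|g''|\le1$. For a random vector $T$ put
\begin{equation}\label{distance}
\Delta_{\eta,l}(T)=\sup\Big|E\big[\ind_H\,g(\Zi)\big(\ind_A(T)-\Phi(A)\big)\big]\Big|,
\end{equation}
where the supremum is over $H\in\cF_l$, $g\in\mathcal D_\eta$ and convex Borel sets $A$. This quantifies stable convergence: if $P(\Omega_0)>0$ and $\Delta_{\eta,l}(T_n)\to0$ for all $\eta$ and $l$, then $T_n\to\mathcal N(0,I)$ stably under $P(\cdot|\Omega_0)$.

The next assumption is used only where stated.

\begin{ass}\label{ass2}
We have $N\ge2$, $r_n=cn^{-\gamma}+O(n^{-2\gamma})$ and $q_n=qn^{-\nu}+O(n^{-2\nu})$, with $c,q>0$, $\gamma\in(1/2,1]$ and $\nu\in(0,1]$.
\end{ass}

\section{Main results on the joint stochastic process}\label{sec-main}

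The statistic of main interest is
\begin{equation}\label{Sn}
S_n=\Sigma_n^{-1/2}(\bY_n-\Zi\one),\qquad \Sigma_n=\Sigma(\bY_n-\Zi\one).
\end{equation}
The matrix $\Sigma_n$ is deterministic and is computed from the recursion \eqref{adjoint}. This normalization replaces the five cases of \cite[Theorem 3.2]{ACG}. It also retains the directions in which the limit covariances of that theorem vanish. Our first two results apply to any linear statistic.

\begin{theo}\label{th-BE}
There is a constant $C$, depending only on $d$ and $\eta$, such that every standardized linear statistic $S$ of dimension $d$ satisfies, for every $l\ge0$,
\[
\Delta_{\eta,l}\Big(\frac S{\sigma(\Zi)}\Big)\le C\delta_l(S)
=C\Big(\iota_l(S)+\sum_{k\ge1}|B_k|^3+\sum_{k\ge1}|B_k|^2\varepsilon_k+\sum_{k\ge1}|B_k|r_k\Big).
\]
More generally, if $\zeta$ is a linear statistic with values in $[0,1]$, then
\[
\Delta_{\eta,l}\big(S/\sigma(\zeta)\big)\le C\big(\delta_l(S)+\|\zeta-\Zi\|_2\big).
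\]
\end{theo}

The first sum is the classical Lyapunov term. The second accounts for incomplete synchronization, and the third for the correlation between $S$ and $\Zi$.

\begin{theo}\label{th-iff}
Let $S_n=\beta_n+\sum_kB_{n,k}\bxi_k$ be standardized linear statistics of a fixed dimension. Consider the following properties:
\begin{itemize}
\item[(i)] $\|\beta_n\|_\infty+\sup_{k\ge1}|B_{n,k}|\to0$;
\item[(ii)] $\delta_l(S_n)\to0$ for every $l$;
\item[(iii)] $S_n\to\mathcal N\big(0,\Zi(1-\Zi)I\big)$ stably.
\end{itemize}
Then {\rm(i)} and {\rm(ii)} are equivalent and imply {\rm(iii)}. If $\bZ_0\in(0,1)^N$ almost surely, all three are equivalent.
\end{theo}

Now suppose that Assumption \ref{ass2} holds. When $\max\{\gamma,\nu\}=1$, define a linear map $M$ by
\begin{equation}\label{defM}
M=\begin{cases}cL_0&\text{if }\nu<\gamma=1,\\ qI&\text{if }\gamma<\nu=1,\\
(x,y)\mapsto(cLx-qWy,\,qy)\ \text{ on }\mathcal K&\text{if }\gamma=\nu=1,\end{cases}
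\end{equation}
where $\mathcal K=\{(x,y)\in\R^{2N}:x+y\in\cH\}$. Let $\theta$ be the smallest real part of an eigenvalue of $M$. In the three cases it equals $c\alpha^*$, $q$ and $\min\{c\alpha^*,q\}$. Let $J$ be the largest size of a Jordan block whose eigenvalue has real part $\theta$. When $\gamma,\nu<1$ put $\theta=\infty$. The hypotheses of \cite{ACG} imply $\theta>1/2$. Set
\[
\omega_n=\begin{cases}(\log n)^{-1/2}&\text{if }\theta=1/2,\\ n^{1/2-\theta}(\log n)^{J-1}&\text{if }1/2<\theta<\infty,\\0&\text{if }\theta=\infty,\end{cases}
\qquad\quad \kappa_n=\sum_{k\ge1}r_kB_{n,k}\pi,
\]
where $B_{n,k}$ are the coefficients of $S_n$, and
\begin{equation}\label{rate}
\cE_n=n^{-\nu/2}+n^{1/2-\gamma}+\omega_n+|\kappa_n| .
\end{equation}

\begin{theo}\label{th-exact}
Let Assumption \ref{ass2} hold and let $\bZ_0\in(0,1)^N$ almost surely. In {\rm(a)} and {\rm(b)} suppose that $(\nu,q)\ne(\gamma,c)$. Then $\Sigma_n$ is invertible for large $n$, and we define $S_n$ by \eqref{Sn}.
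\begin{itemize}
\item[(a)] If $\theta<1/2$, the stable CLT {\rm(iii)} of Theorem \ref{th-iff} fails.
\item[(b)] If $\theta\ge1/2$, it holds. For all sufficiently small $\eta$ and all sufficiently large $l$,
\[
\Delta_{\eta,l}\big(S_n/\sigma(\Zi)\big)\asymp\cE_n\qquad(n\to\infty).
\]
The upper bound holds for all $\eta$, $l$ and $\bZ_0$. The term $|\kappa_n|$ can be dropped from \eqref{rate} unless $\theta=\gamma$, in which case $|\kappa_n|=O(\omega_n\log n)$.
\item[(c)] If $(\nu,q)=(\gamma,c)$ and $\theta>1/2$, the conclusions of {\rm(b)} hold with $\bN_n$ in place of $\bY_n$ in \eqref{Sn}.
\end{itemize}
\end{theo}

Thus, for $\theta>1/2$, the exponent of the error is $\min\{\nu/2,\gamma-1/2,\theta-1/2\}$.

\begin{rem}
In case (c) the pair cannot be standardized in general. If $r_k=1/(k+1)$ and $a_k=1$, then $(n+1)\bZ_n=\bZ_0+n\bN_n$ and $\Sigma_n$ is singular.
\end{rem}

\begin{rem}
When $\nu=\gamma$, it is assumed in \cite{ACG} that $q$ is not an eigenvalue of $cL_0$, and it is conjectured that the CLT does not need this. Theorem \ref{th-exact} makes no such assumption. A resonance can, however, increase $J$ and so slow the convergence by a logarithmic factor.
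\end{rem}

\begin{rem}
Some localization away from $0$ and $1$ is necessary in Theorem \ref{th-BE}. Take the P\'olya urn with $N=1$, $Z_0=1/2$ and $r_k=1/(k+2s)$, so that $\Zi$ has the Beta$(s,s)$ law. For $S_n=(Z_n-\Zi)/\rho_n$ we have $\delta_l(S_n)\asymp n^{-1/2}$. Since $Z_n\ge s/(n+2s)$, the ratio $S_n/\sigma(\Zi)$ is at least of order $\sqrt n$ on $\{\Zi<n^{-2}\}$. This event has probability of order $n^{-2s}$, which is much larger than $n^{-1/2}$ when $s<1/4$. We do not address the optimal dependence on $\eta$, or discontinuous weights $g$.
\end{rem}

\begin{example}\label{ex-mf}
The mean-field matrix $W=\frac\alpha N\one\one^\top+(1-\alpha)I$, with $0<\alpha\le1$, has $L_0=\alpha I$. Take the ordinary empirical means ($a_k=1$), $\gamma=1$ and $c\ne1$. Since $\pi$ is orthogonal to $\cH$, only $\tN_n-\tZ_n$ and $\tZ_n-\Zi$ contribute to $\kappa_n$, and \eqref{perron} gives $|\kappa_n|\asymp n^{-1/2}\log n$. The exact order of the error is therefore
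\[
\frac{\log n}{\sqrt n}\ \text{ if }c\alpha\ge1,\qquad n^{1/2-c\alpha}\ \text{ if }\tfrac12<c\alpha<1,\qquad \frac1{\sqrt{\log n}}\ \text{ if }c\alpha=\tfrac12 .
\]
\end{example}

\section{Results for statistical applications}\label{sec-stat}

In applications only the actions are observed, and $\sigma(\Zi)$ is estimated by $\sigma(\tN_n)$. Let $\widetilde\sigma_n^2=|\pi|^2\sum_kd_{n,k}^2$. Let the columns of $V$ form an orthonormal basis of $\cH$, and let $\Sigma_n'=\Sigma(V^\top\bN_n)$. Define
\[
\widetilde S_n=\frac{\tN_n-\Zi}{\widetilde\sigma_n},\qquad
\widetilde T_n=\frac{\widetilde S_n}{\sigma(\tN_n)},\qquad
T_n'=\frac{(\Sigma_n')^{-1/2}V^\top\bN_n}{\sigma(\tN_n)} .
\]

\begin{theo}\label{th-stat}
{\rm(a)} For arbitrary weights and every $n$, we have $\Delta_{\eta,l}(\widetilde T_n)\le C(\delta_l(\widetilde S_n)+\widetilde\sigma_n)$, where $C$ depends only on $\eta$.

{\rm(b)} In cases {\rm(b)} and {\rm(c)} of Theorem \ref{th-exact}, we have $\Delta_{\eta,l}(\widetilde T_n)+\Delta_{\eta,l}(T_n')=O(\cE_n)$ for all $\eta$ and $l$.
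\end{theo}

Consider a probability with density proportional to $g(\Zi)$, where $0\le g\in\mathcal D_\eta$. Under it, in the setting of (b), the interval $\tN_n\pm x\widetilde\sigma_n\sigma(\tN_n)$ covers $\Zi$ with probability $\Phi([-x,x])+O(\cE_n)$. Likewise, the test statistic $|T_n'|^2$ for a hypothesized $W$ is within $O(\cE_n)$ of the $\chi^2_{N-1}$ law in Kolmogorov distance. For $\gamma<1$, the range $\max\{1/2,2\gamma-1\}<\nu<1$, recommended in \cite{ACG} for its variance, also minimizes the order of $\cE_n$.

\begin{rem}\label{rem-cov}
Let $\gamma<\nu=1$ and $q>1/2$. We show in Section \ref{sec-proofs-stat} that
\[
n\,\Sigma(y^\top\bN_n)\to\frac{q^2}{2q-1}|L_0^{-1}y|^2\qquad(y\in\cH).
\]
For the mean-field matrix this gives $n\Sigma_n'\to q^2\alpha^{-2}(2q-1)^{-1}I$. For $\alpha<1$ this differs from the value given for $\nu=1$ in Theorem 4.2(c) of the arXiv version of \cite{ACG}. We do not use that theorem.
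\end{rem}

\section{Proof of the main results}\label{sec-proofs}

We order the pairs $v=(k,j)$ lexicographically and identify them with the positive integers. The letters $u,v,o$ denote such pairs. We write $X_v,p_v,\xi_v$ for the corresponding variables, $b_v$ for the $j$-th column of $B_k$, and $\varrho_v=r_k\pi_j$. Let $\cG_v=\sigma(\bZ_0,X_u:u\le v)$. The $\xi_v$ are martingale differences for $(\cG_v)$, with conditional variances $\sigma^2(p_v)$, and $\Zi=\tZ_0+\sum\varrho_v\xi_v$.

Fix a smooth function $\chi$ on $\R$, bounded with bounded derivatives, that equals $1/\sigma$ on $[\eta,1-\eta]$. Until the end of Subsection \ref{sub-BE}, all constants depend only on $d$ and $\eta$.

\subsection{A replacement argument in the presence of $\Zi$}

For a function $f$ on $[-1,1]\times[0,1]$ put $\bar f(p,z)=pf(1-p,z)+(1-p)f(-p,z)$.

\begin{lem}\label{lem-coupling}
Given $\cG_{v-1}$, there are variables $Z^0\le Z^1$ such that $Z^x$ has the law of $\Zi$ when $X_v$ is set equal to $x$, and $E[Z^1-Z^0|\cG_{v-1}]=\varrho_v$. Consequently, if $f$ is $\cG_{v-1}$-measurable and $\ell$-Lipschitz in $z$, then
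\begin{equation}\label{infl}
\big|E[f(\xi_v,\Zi)-\bar f(p_v,\Zi)\,|\,\cG_{v-1}]\big|\le\ell\varrho_v .
\end{equation}
In particular, for an $\ell$-Lipschitz function $h$,
\begin{equation}\label{infl2}
E[h(\Zi)\xi_v|\cG_{v-1}]=\sigma^2(p_v)\,E[h(Z^1)-h(Z^0)|\cG_{v-1}],
\end{equation}
and this has modulus at most $\ell\varrho_v$.
\end{lem}

\begin{proof}
Generate all later actions of the two continuations from the same uniform variables. Each $p_u$ is a non-decreasing function of the earlier actions, so $Z^0\le Z^1$. The conditional mean of $Z^x$ is $E[\Zi|\cG_{v-1}]+\varrho_v(x-p_v)$. Put $h(z)=f(1-p_v,z)-f(-p_v,z)$. Then $f(\xi_v,z)-\bar f(p_v,z)=h(z)\xi_v$. Conditioning on $X_v$ gives \eqref{infl2}, and \eqref{infl} follows because $\sigma^2\le1/4$.
\end{proof}

For $\psi\in C^3(\R^d)$ let $\|\psi\|=\sup_x(|D^2\psi(x)|+|D^3\psi(x)|)/(1+|x|)^2$. Given a linear statistic $S$, put
\[
S^v=\beta+\sum_{u\le v}b_u\xi_u,\quad T^v=\chi(\Zi)S^v,\quad T=\chi(\Zi)S,\quad
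\psi_v(x)=E\psi\Big(x+\sum_{u>v}b_uG_u\Big),
\]
where the $G_u$ are independent standard normal variables. Let $\vartheta_z$ be a Bernoulli$(z)$ variable normalized to mean $0$ and variance $1$, and let
\[
R_v(x,z)=E\psi_v(x+b_v\vartheta_z)-E\psi_v(x+b_vG_v).
\]

\begin{lem}\label{lem-lind}
Suppose that $\Sigma(S)\le I$, $\iota_l(S)\le1$ and $\sum r_k|B_k|\le1$. For $H\in\cF_l$ and $g\in\mathcal D_\eta$,
\begin{multline*}
E\big[\ind_Hg(\Zi)\big(\psi(T)-\psi_0(0)-\nabla\psi_0(0)^\top T\big)\big]\\
=\sum_vE\big[\ind_Hg(\Zi)R_v(T^{v-1},\Zi)\big]+O\Big(\|\psi\|\Big(\iota_l(S)+\sum_k|B_k|^2\varepsilon_k\Big)\Big).
\end{multline*}
The sum over $v$ is $O(\|\psi\|\sum_k|B_k|^3)$.
\end{lem}

\begin{proof}
We may assume $\|\psi\|=1$ and, after subtracting an affine function, $\psi_0(0)=0$ and $\nabla\psi_0(0)=0$. Let $s_v^2=\sum_{u\le v}|b_u|^2\le d$. Azuma's inequality gives $\|S^v-\beta\|_p\le C_ps_v$ for all finite $p$. Also $\|\psi_v\|\le C$, so Taylor's formula proves the last assertion. Since $E\nabla\psi_v(\sum_{u\le v}b_uG_u)=\nabla\psi_0(0)=0$, we have
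\begin{equation}\label{grad}
|\nabla\psi_v(x)|\le C(|x|+s_v)(1+|x|)^2 .
\end{equation}

Fix $v=(k,j)$ and define the $\cG_{v-1}$-measurable function
\[
f(x,z)=g(z)\big[\psi_v\big(\chi(z)(S^{v-1}+b_vx)\big)-\psi_v\big(\chi(z)S^{v-1}\big)\big].
\]
As $\chi=1/\sigma$ on the support of $g$,
\begin{equation}\label{tele}
g(\Zi)\big[\psi_v(T^v)-\psi_{v-1}(T^{v-1})\big]=f(\xi_v,\Zi)-\bar f(\Zi,\Zi)+g(\Zi)R_v(T^{v-1},\Zi).
\end{equation}
Writing $f$ as the integral of $\partial_xf$ and using \eqref{grad}, we get
\[
|f|+|\partial_zf|\le C|b_v|(|S^{v-1}|+s_v)(1+|S^{v-1}|)^2,\qquad
|\partial_x^2f|\le C|b_v|^2(1+|S^{v-1}|)^2 .
\]
Moreover
\[
\partial_p\bar f(p,z)=f(1-p,z)-f(-p,z)-p\,\partial_xf(1-p,z)-(1-p)\,\partial_xf(-p,z)
\]
is bounded in modulus by $\sup|\partial_x^2f|$. For $k>l$, it follows from \eqref{infl}, \eqref{eps} and the Cauchy--Schwarz inequality that
\[
\big|E\big[\ind_H\big(f(\xi_v,\Zi)-\bar f(\Zi,\Zi)\big)\big]\big|\le C|b_v|\varrho_v(s_v+\|\beta\|_\infty)+C|b_v|^2\varepsilon_k .
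\]
For $k\le l$ the left side is at most $C|b_v|$.

Now sum \eqref{tele} over $v$. We have $\psi_v(T^v)\to\psi(T)$ in $L^1$, $|\psi_0(T^0)|\le C\|\beta\|_\infty$ and $\sum|b_v|\varrho_v\le\sum r_k|B_k|\le1$. It remains to bound $\sum|b_v|\varrho_vs_v$. Let $t_v^2=\sum_{u\ge v}\varrho_u^2$. Then $t_v\le\varepsilon_k$ and $\sum_{v\ge u}\varrho_v^2/t_v\le2t_u$. Hence
\[
\sum_v|b_v|\varrho_vs_v\le\Big(\sum_v|b_v|^2t_v\Big)^{1/2}\Big(\sum_u|b_u|^2\sum_{v\ge u}\frac{\varrho_v^2}{t_v}\Big)^{1/2}\le\sqrt2\sum_k|B_k|^2\varepsilon_k .\qedhere
\]
\end{proof}

\subsection{Decomposition along a random forest}

\begin{lem}\label{lem-forest}
Start the dynamics at time $m$ from a deterministic $\bz\in[0,1]^N$. Let $z\in[2\eta,1-2\eta]$ and $\varsigma=\max_j|z_j-z|$. Let $U=\sum_{k>m}B_k\bxi_k$, and suppose that $\Gamma=\sum_{k>m}B_kB_k^\top$ satisfies $\frac12I\le\Gamma\le I$. Let $\zeta$ be a constant plus a real series in the $\xi_v$ with deterministic square-summable coefficients. Then, for all $x\in\R^d$ and all convex $A$,
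\begin{multline*}
\big|P\big(\chi(\zeta)(x+U)\in A\big)-P\big(\chi(z)x+\Gamma^{1/2}G\in A\big)\big|\\
\le C\Big(\sum_{k>m}|B_k|^3+\varepsilon_{m+1}+\varsigma+(1+|x|)\|\zeta-z\|_2\Big).
\end{multline*}
\end{lem}

\begin{proof}
It suffices to treat finite sums with $\frac13I\le\Gamma\le I$. The general case follows by truncating the two series and applying the portmanteau theorem to the open outer and closed inner parallel sets of $A$. Put $\delta=\sum_{k>m}|B_k|^3+\varepsilon_{m+1}$. We may assume $\delta\le1$ and $\varsigma\le\eta$.

\smallskip\noindent{\bf First step: the forest.}
By \eqref{model}, for $v=(k,j)$ with $k>m$,
\[
p_v=\alpha_vy_v+\sum_u\alpha_{vu}X_u,\qquad y_v=(W^\top\bz)_j ,
\]
where $u$ ranges over the pairs with times in $(m,k)$. The coefficients $\alpha_v,\alpha_{vu}$ are non-negative, add up to one, and do not depend on $\bz$. Independently, let each $v$ be a root with probability $\alpha_v$, or have parent $u$ with probability $\alpha_{vu}$. Given the resulting forest $\cT$, let the roots take independent Bernoulli$(y_v)$ values, and let every other vertex copy its parent. This produces actions with the correct law.

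Let $o(v)$ be the root of $v$. For each root $o$ define
\[
w_o=\sum_vb_v\Big(\ind_{\{o(v)=o\}}-\sum_u\alpha_{vu}\ind_{\{o(u)=o\}}\Big).
\]
Then
\begin{equation}\label{forest}
U=\sum_ow_o(X_o-z)-\sum_vb_v\alpha_v(y_v-z).
\end{equation}
This identity holds for every $\bz$ and every real $z$, while the law of $(\cT,(w_o))$ depends on neither.

\smallskip\noindent{\bf Second step: moments of the forest.}
Let $\Lambda=\sum_ow_ow_o^\top$ and $\mu=E[U|\cT]$. We claim that
\begin{equation}\label{forest-mom}
E\sum_o|w_o|^3+|E\Lambda-\Gamma|+E|\Lambda-\Gamma|^2\le C\delta,\qquad E|\mu|^2\le d\varsigma^2 .
\end{equation}
By \eqref{forest}, $\mu$ is a linear function of $\bz-z\one$. If $\varsigma>0$, replace $(\bz,z)$ by $(\frac12\one+(\bz-z\one)/(2\varsigma),\frac12)$. This is an admissible initial state, and it replaces $\mu$ by $\mu/(2\varsigma)$. Since $E|U|^2\le d/4$ from any initial state, the bound on $\mu$ follows.

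For the other bounds we may project on a unit vector and use polarization. So assume that $b_v$ and $w_o$ are real, with $\Gamma=\sum b_v^2\le1$. Let $E_t$ refer to the initial state $t\one$, for which $U=\sum w_o(X_o-t)$. Put $\tau=4\varepsilon_{m+1}^2$. We have $E_tp_v=t$ and $E_t\xi_v^2=t(1-t)-\mathrm{Var}_t(p_v)$. By \eqref{linear} and \eqref{eps}, $\mathrm{Var}_t(p_v)\le t(1-t)\tau$. Computing $E_tU^2$ in two ways gives
\[
(1-\tau)\Gamma\le E\Lambda\le\Gamma .
\]

Next, $E_tp_v^2\le t(t+\tau)$, and so $E_tp_v^{3/2}\le t(t+\tau)^{1/2}$. For $s\in\{3,4\}$, the inequalities of Rosenthal and Jensen give
\[
E_t|U|^s\le C\Big(\sum_vb_v^2E_tp_v^{s/2}+t\sum_v|b_v|^s\Big)\le Ct\Big((t+\tau)^{s/2-1}+\sum_v|b_v|^s\Big).
\]
There are finitely many vertices, so $E_t|U|^s/t\to E\sum|w_o|^s$ as $t\downarrow0$. Therefore $E\sum|w_o|^s\le C\delta$ for $s=3,4$.

Finally take $t=1/2$. Given $\cT$, the variable $2U$ is a Rademacher sum, so
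\[
E_{1/2}(2U)^4=3E\Lambda^2-2E\sum_ow_o^4 .
\]
On the other hand, $2U$ is a martingale sum whose increments are bounded by $2|b_v|$ and have conditional variance at most $b_v^2$. Expanding the fourth power one increment at a time, we get
\[
E_{1/2}(2U)^4\le\sum_v\Big(6b_v^2\sum_{u<v}b_u^2+C|b_v|^3\Big)\le3\Gamma^2+C\delta .
\]
Thus $E\Lambda^2\le\Gamma^2+C\delta$, which completes the proof of \eqref{forest-mom}.

\smallskip\noindent{\bf Third step: normal approximation given the forest.}
Let $\Omega_1=\{|\Lambda-\Gamma|\le1/6\}$, so that $P(\Omega_1^c)\le C\delta$. Fix a forest in $\Omega_1$, and write $E'$ for the conditional expectation. Put $U^\circ=U-\mu=\sum w_o(X_o-y_o)$. Then
\[
\chi(\zeta)(x+U)=\chi(z)(x+\mu)+\chi(z)U^\circ+D,\qquad |D|\le\Theta:=C|\zeta-z|\,|x+U| .
\]
As $|y_o-z|\le\varsigma\le\eta$, the covariance $\Lambda'$ of $\chi(z)U^\circ$ has spectrum in $[1/C,C]$, and $|\Lambda'-\Lambda|\le C\varsigma$. Also $E'|U^\circ|^4\le C$.

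In the same way $\zeta=E'\zeta+\sum w_o'(X_o-y_o)$ for some $\cT$-measurable $w_o'$. With $\upsilon^2=E'(\zeta-z)^2$, we have $\sum(w_o')^2\le C\upsilon^2$. Define $\zeta^{(o)}$ and $\Theta^{(o)}$ by replacing $X_o$ with $y_o$. Then $E'|\zeta^{(o)}-z|\le\upsilon$ and
\[
|\Theta-\Theta^{(o)}|\le C\big(|w_o'|\,|x+U|+|w_o|\,|\zeta^{(o)}-z|\big).
\]
By the Cauchy--Schwarz inequality,
\[
E'[|U^\circ|\Theta]+\sum_o|w_o|\,E'|\Theta-\Theta^{(o)}|\le C\upsilon(1+|x|+|\mu|).
\]
Let $\Upsilon(\mu,\Lambda)=P(\chi(z)(x+\mu)+\Lambda^{1/2}G\in A)$, regarded as a function of deterministic arguments. Theorem \ref{th-SZ} yields, on $\Omega_1$,
\[
\big|P(\chi(\zeta)(x+U)\in A\,|\,\cT)-\Upsilon(\mu,\Lambda')\big|\le C\sum_o|w_o|^3+C\upsilon(1+|x|+|\mu|).
\]
By \eqref{forest-mom}, the right side has mean at most $C\delta+C(1+|x|)\|\zeta-z\|_2$.

\smallskip\noindent{\bf Fourth step: averaging over the forest.}
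Differentiation of the Gaussian density shows that $\Upsilon$ has bounded first and second derivatives on the set where the covariance has spectrum in $[1/C,C]$. The bounds are uniform in $A$ and $x$. Hence, on $\Omega_1$,
\[
\Upsilon(\mu,\Lambda')=\Upsilon(0,\Gamma)+\langle\nabla_\Lambda\Upsilon(0,\Gamma),\Lambda-\Gamma\rangle+O\big(|\mu|+\varsigma+|\Lambda-\Gamma|^2\big).
\]
Since $|E[(\Lambda-\Gamma)\ind_{\Omega_1}]|\le|E\Lambda-\Gamma|+6E|\Lambda-\Gamma|^2$, the lemma follows from \eqref{forest-mom}.
\end{proof}

\subsection{Proof of Theorem \ref{th-BE}}\label{sub-BE}

We may assume $\delta_l(S)\le1/2$. Under this condition we prove the sharper estimate
\begin{equation}\label{sharp}
\Big|E\Big[\ind_Hg(\Zi)\Big(\ind_A\Big(\frac S{\sigma(\zeta)}\Big)-\Phi(A)\Big)\Big]\Big|
\le C\Big(\big|E[\ind_H(g\chi)(\Zi)S]\big|+\cR_l(S)+\|\zeta-\Zi\|_2\Big).
\end{equation}
The theorem follows, since by \eqref{infl2} the first term on the right is at most $C(\iota_l(S)+\sum r_k|B_k|)$.

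Let $m$ be the largest integer with $\sum_{k=1}^m|B_k|^2\le1/2$. Then $m\ge l$, and $\Gamma=\sum_{k>m}B_kB_k^\top\ge\frac12I$. Since $(\varepsilon_k)$ is non-increasing,
\[
e_m\le\varepsilon_{m+1}\le2\sum_{k=1}^{m+1}|B_k|^2\varepsilon_k\le2\cR_l(S).
\]
Let $S'=E[S|\cF_m]$ and $\psi(x)=P(x+\Gamma^{1/2}G\in A)$. The derivatives of $\psi$ up to order three are bounded uniformly in $A$. Write $\approx$ for equality up to $O(\cR_l(S)+\|\zeta-\Zi\|_2)$. Then
\begin{align*}
E[\ind_Hg(\Zi)\ind_A(S/\sigma(\zeta))]
&\approx E[\ind_Hg(\tZ_m)\ind_A(\chi(\zeta)S)]\\
&\approx E[\ind_Hg(\tZ_m)\psi(\chi(\tZ_m)S')]\\
&\approx E[\ind_Hg(\Zi)\psi(\chi(\Zi)S')]\\
&\approx\Phi(A)E[\ind_Hg(\Zi)]+\nabla\psi_0(0)^\top E[\ind_H(g\chi)(\Zi)S'] .
\end{align*}
In the first line, $\chi(\zeta)=1/\sigma(\zeta)$ on $\{g(\Zi)\ne0\}$ unless $|\zeta-\Zi|>\eta$. The first and third lines use $\|\Zi-\tZ_m\|_2\le e_m$. The second line is Lemma \ref{lem-forest}, applied given $\cF_m$ with $z=\tZ_m$ and $x=S'$; here $E\varsigma\le2e_m$ and $\|S'\|_2\le C$. The last line is Lemma \ref{lem-lind} for $S'$, for which $\psi_0(0)=\Phi(A)$ and $|\nabla\psi_0(0)|\le C$. Finally,
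\[
E[\ind_H(g\chi)(\Zi)(S-S')]=E\big[\ind_H\big((g\chi)(\Zi)-(g\chi)(\tZ_m)\big)(S-S')\big]=O(e_m).
\]
This proves \eqref{sharp}. \qed

\subsection{Proof of Theorem \ref{th-iff}}

We need a non-degeneracy lemma. Its first two assertions are known in related settings \cite{Pem,ACG17,ACGpol}.

\begin{lem}\label{lem-nondeg}
Let $\bZ_0\in(0,1)^N$ almost surely. Then $P(\Omega_0|\cF_l)>0$ almost surely for every $l$, and $\Zi$ has no atom in $(0,1)$. Moreover, let $U_l=\beta+\sum_{k=1}^lB_k\bxi_k$, with $\beta$ bounded and $\cF_0$-measurable and with arbitrary deterministic $B_k$. If $U_l\to0$ in probability on $\Omega_0$, then $B_k=0$ for all $k\ge1$.
\end{lem}

\begin{proof}
All $p_v$ and $\tZ_l$ lie in $(0,1)$. By concavity, $\sum_j\pi_j^2\sigma^2(p_{k,j})\le\sigma^2(\tZ_{k-1})$. Hence
\[
E[\sigma^2(\Zi)|\cF_l]\ge\sigma^2(\tZ_l)\prod_{k>l}(1-r_k^2)>0,
\]
which is the first assertion.

Let $U_l$ be real, with infinitely many non-zero $B_k$, and suppose that $U_l\to0$ in probability on an event $F\subset\Omega_0$ in $\sigma(\bigcup_l\cF_l)$. We show that $P(F)=0$. By \eqref{linear} and \eqref{eps}, for $k>m$,
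\[
E[\xi_{k,j}^2|\cF_m]\ge\lambda_m:=\big(\min_i\sigma^2(Z_{m,i})-\varepsilon_{m+1}^2\big)^+,
\]
and $\lambda_m\to\sigma^2(\Zi)$ in probability. With $t_l^2=\sum_{k=m+1}^l|B_k|^2$, we have
\[
E[U_l^2|\cF_m]\ge\lambda_m(U_m^2+t_l^2),\qquad E[U_l^4|\cF_m]\le C(U_m^2+t_l^2)^2 .
\]
The Paley--Zygmund inequality gives $P(U_l^2\ge\lambda_mt_l^2/2\,|\,\cF_m)\ge\lambda_m^2/C$. The sequence $(t_l)$ is non-decreasing and eventually positive, so letting $l\to\infty$ gives $P(F^c|\cF_m)\ge\lambda_m^2/C$. Letting $m\to\infty$ gives $\ind_{F^c}\ge\sigma^4(\Zi)/C$, and thus $P(F)=0$.

Taking $U_l=\tZ_l-z$ and $F=\{\Zi=z\}$ excludes atoms. In the last assertion, it follows that only finitely many $B_k$ are non-zero. Then $U_l=0$ on $\Omega_0$ for large $l$, and so $U_l=0$ almost surely by the first assertion. As $E\xi_v^2>0$, all the $B_k$ vanish.
\end{proof}

We now prove the theorem. Properties (i) and (ii) are equivalent because $\sum_k|B_{n,k}|^2=d$, $\sum r_k^2<\infty$ and $\varepsilon_k\to0$. Under (ii), the sum of conditional covariances $\sum_vb_{n,v}b_{n,v}^\top\sigma^2(p_v)$ tends to $\sigma^2(\Zi)I$ in $L^1$, by \eqref{eps}. After truncating the series, Theorem \ref{th-mart} gives (iii).

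Conversely, assume (iii) and $\bZ_0\in(0,1)^N$. The variables $S_n-\beta_n$ are bounded in $L^p$ for every finite $p$, so $(\beta_n)$ is tight. The $\beta_n$ lie in a fixed finite-dimensional space of bounded variables, so they are uniformly bounded. Stable convergence therefore extends to polynomial test functions. In particular $E[YS_n]\to0$ for every bounded $Y$. The choice $Y=Z_{0,j}$ gives $\|\beta_n\|_\infty\to0$, and the choice $Y=\xi_v$ gives $b_{n,v}\to0$ for each $v$. Hence
\begin{equation}\label{weak}
\|\beta_n\|_\infty+\sum_kr_k|B_{n,k}|+\sum_k|B_{n,k}|^2\varepsilon_k\to0 .
\end{equation}

Working with one coordinate at a time, assume $d=1$. Apply Lemma \ref{lem-lind} with $\psi(x)=x^4$. Then
\[
R_v(x,z)=4xb_{n,v}^3m_3(z)+b_{n,v}^4m_4(z),\qquad m_3(z)=\frac{1-2z}{\sigma(z)},\quad m_4(z)=\frac1{\sigma^2(z)}-6 .
\]
By \eqref{infl2} and \eqref{weak}, $E[(g\chi m_3)(\Zi)S_n^{v-1}]\to0$ uniformly in $v$. With $T_n=\chi(\Zi)S_n$ we obtain
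\[
E[g(\Zi)(T_n^4-3)]=E[(gm_4)(\Zi)]\sum_vb_{n,v}^4+o(1).
\]
The left side tends to zero by (iii). By Lemma \ref{lem-nondeg} we can choose $\eta$ and $g$ with $E[(gm_4)(\Zi)]\ne0$. Thus $\sum_vb_{n,v}^4\to0$, and (i) holds. \qed

\subsection{Proof of Theorem \ref{th-exact}}

Constants may now depend on the model. Put $\cE_n'=n^{1/2-\gamma}+\omega_n$ and $\gamma_1=(2\gamma-1)/4$. The following deterministic lemma is proved in Appendix \ref{app-comp}.

\begin{lem}\label{lem-coeff}
In each case of Theorem \ref{th-exact}, the matrix $\Sigma_n$ is invertible for large $n$. In case {\rm(a)}, $\liminf_n\sup_{k\ge1}|B_{n,k}|>0$. In cases {\rm(b)} and {\rm(c)}, $\varepsilon_k=O(k^{-\gamma_1})$ and:
\begin{itemize}
\item[(1)] $\iota_l(S_n)+\sum_k|B_{n,k}|^2\varepsilon_k=O(\cE_n')$ for every $l$, and $\sup_{k\ge1}|B_{n,k}|=O(\cE_n'+n^{-\nu/2})$;
\item[(2)] $\lim_l\limsup_n(\cE_n')^{-1}\sum_{k>l}|B_{n,k}|r_kk^{-\gamma_1}=0$;
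\item[(3)] $\sum_kr_k|B_{n,k}|$ is $O(\cE_n')$ if $\theta\ne\gamma$, and $O(\omega_n\log n)$ if $\theta=\gamma$;
\item[(4)] $\cE_n'=O(|\kappa_n|+\max_{1\le k\le l_0}|B_{n,k}|)$ for some fixed $l_0$.
\end{itemize}
\end{lem}

The assertions on the validity of the CLT follow from this lemma and Theorem \ref{th-iff}. Those on $\kappa_n$ follow from (3). Put $T_n=S_n/\sigma(\Zi)$.

\smallskip\noindent{\bf First step: the upper bound.}
Let $h\in C^2[0,1]$ and $v=(k,j)$. We have $\rho_k^2=O(k^{-4\gamma_1})$. By Azuma's inequality, the variables $Z^0,Z^1$ of Lemma \ref{lem-coupling} are within $Ck^{-\gamma_1}$ of $\tZ_{k-1}$, except with conditional probability $C\exp(-k^{2\gamma_1}/C)$. As $Z^1-Z^0$ is non-negative with conditional mean $\varrho_v$,
\[
E[h(Z^1)-h(Z^0)|\cG_{v-1}]=\varrho_vh'(\tZ_{k-1})+O(r_kk^{-\gamma_1}).
\]
Insert this in \eqref{infl2}, and use \eqref{eps} to replace $p_v$ and $\tZ_{k-1}$ by $\Zi$. For $H\in\cF_l$ this gives
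\begin{equation}\label{first-mom}
E[\ind_Hh(\Zi)S_n]=E\big[\ind_H\big(h(\Zi)U_{n,l}+(\sigma^2h')(\Zi)\kappa_{n,l}\big)\big]
+O\Big(\sum_{k>l}|B_{n,k}|r_kk^{-\gamma_1}\Big),
\end{equation}
where $U_{n,l}=E[S_n|\cF_l]$ and $\kappa_{n,l}=\kappa_n-\sum_{k=1}^lr_kB_{n,k}\pi$. The implied constant depends on $h$ only through its $C^2$ norm, and does not depend on $l$, $H$ or $n$.

By (1) and (2), the expression \eqref{first-mom} is $O(\cE_n)$ for each $l$, and so is $\cR_l(S_n)$. The upper bound follows from \eqref{sharp}.

\smallskip\noindent{\bf Second step: from sets to moments.}
The distance $\Delta_{\eta,l}$ increases as $\eta$ decreases and $l$ increases. If the lower bound is false, a diagonal argument gives a subsequence along which $\Delta_{\eta,l}(T_n)=o(\cE_n)$ for all $\eta$ and $l$. We work along this subsequence and show that
\begin{equation}\label{small-mom}
E[\ind_Hg(\Zi)(\bu^\top T_n)^i]=o(\cE_n),\qquad i=1,3,
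\end{equation}
for all $H\in\cF_l$ and $g\in\mathcal D_\eta$, uniformly over unit vectors $\bu$.

Let $\phi$ be a smooth even function with compact support that equals $1$ on $[-1,1]$. For $R\ge1$ split $x^i=\psi^{(1)}(x)+\psi^{(2)}(x)$, where $\psi^{(1)}(x)=x^i\phi(x/R)$. Both parts are odd. Integrating over half-spaces shows that $\psi^{(1)}$ contributes at most $C_R\Delta_{\eta,l}(T_n)$. For the other part, $\|\psi^{(2)}\|+|E(\psi^{(2)})'(G)|\le C/R$. Lemma \ref{lem-lind} and the first step show that it contributes at most $C\cE_n/R$. Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{small-mom}.

\smallskip\noindent{\bf Third step: first moments.}
By (1), we can pass to a further subsequence along which $\beta_n/\cE_n\to\beta$, $\kappa_n/\cE_n\to\kappa$ and $B_{n,k}/\cE_n\to B_k$ for each $k\ge1$. Put
\[
U_l=\beta+\sum_{k=1}^lB_k\bxi_k,\qquad \kappa^{(l)}=\kappa-\sum_{k=1}^lr_kB_k\pi .
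\]
Let $h$ be $C^2$ with compact support in $(0,1)$. Divide \eqref{first-mom} by $\cE_n$, and use \eqref{small-mom} and (2). Since $H\in\cF_l$ is arbitrary, we get
\[
U_l\,E[h(\Zi)|\cF_l]+\kappa^{(l)}E[(\sigma^2h')(\Zi)|\cF_l]\to0\quad\text{in }L^1\text{ as }l\to\infty .
\]
Apply this to two functions that equal $1$ and $z$, respectively, on a compact interval of $(0,1)$. When $\Zi$ lies in that interval, the coefficient matrix of the two relations converges almost surely to
\[
\begin{pmatrix}1&0\\ \Zi&\sigma^2(\Zi)\end{pmatrix},
\]
which is invertible. Hence $\kappa^{(l)}\to0$, and $U_l\to0$ in probability on $\Omega_0$. By Lemma \ref{lem-nondeg} all the $B_k$ vanish, and then $\kappa=0$.

By (4), $\cE_n'+|\kappa_n|=o(\cE_n)$. So along our subsequence $\cE_n\sim n^{-\nu/2}$ and $\cE_n'=o(n^{-\nu/2})$. In particular $\nu<2\gamma-1\le\gamma$.

\smallskip\noindent{\bf Fourth step: third moments.}
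Choose the unit vector $\bu_n$ so that $\bu_n^\top S_n$ is the standardization of $\tN_n-\tZ_n$, and call its coefficients $b_v$. Since $\nu<\gamma$, formula \eqref{perron} gives $\sum_{k\le n}d_{n,k}^i\sim(qn^{-\nu})^{i-1}/i$ for $i=2,3$. Hence $\sum_vb_v^3\asymp n^{-\nu/2}$.

For $\psi(x)=x^3$ we have $R_v(x,z)=b_v^3m_3(z)$. Lemma \ref{lem-lind} and (1) give
\[
E\big[g(\Zi)\big((\bu_n^\top T_n)^3-3\bu_n^\top T_n\big)\big]=E[(gm_3)(\Zi)]\sum_vb_v^3+O(\cE_n').
\]
By Lemma \ref{lem-nondeg} we can choose $g$ with $E[(gm_3)(\Zi)]\ne0$. The right side then has exact order $n^{-\nu/2}$, which contradicts \eqref{small-mom}. \qed

\section{Proof of the statistical results}\label{sec-proofs-stat}

\subsection{Proof of Theorem \ref{th-stat}}

By \eqref{perron}, $\widetilde S_n$ is standardized and $\|\tN_n-\Zi\|_2\le\widetilde\sigma_n$. So (a) is Theorem \ref{th-BE} with $\zeta=\tN_n$.

For (b), the numerators of $\widetilde T_n$ and $T_n'$ have the form $Q_nS_n$, with $Q_n$ deterministic and $Q_nQ_n^\top=I$. The first two terms on the right of \eqref{sharp} are therefore $O(\cE_n)$, by the first step above. It remains to check that $\widetilde\sigma_n=O(\cE_n)$. We have
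\[
\widetilde\sigma_n^2\le\rho_n^2+C\sum_{k\le n}k^{-2\min\{\gamma,\nu\}}(\bar a_k/\bar a_n)^2 .
\]
If $\nu<1$, the sum is $O(n^{\nu-2\min\{\gamma,\nu\}})=O(n^{-\nu}+n^{1-2\gamma})$. If $\nu=1$, then $\bar a_k\asymp k^q$ with $q\ge1/2$. The sum is then $O(n^{1-2\gamma})$, unless $\gamma=1$ and $q=1/2$, when it is $O(n^{-1}\log n)=O(\omega_n^2)$. \qed

\subsection{Proof of the limit in Remark \ref{rem-cov}}

We use the families of Appendix \ref{app-dec}. The coefficient sequence of $y^\top\bN_n$ is the member $(a_k/\bar a_n)(L_0^{-1}+o(1))y$ of (F3), minus a member of (F1) with $x_n=O(q_n/r_n)$. The latter has squared norm $O(n^{\gamma-2})=o(1/n)$. The limit follows from $n\sum_{k\le n}a_k^2/\bar a_n^2\to q^2/(2q-1)$. \qed

\appendix

\section{Computations for the proof of Lemma \ref{lem-coeff}}\label{app-comp}

\subsection{The synchronization error}\label{app-sync}

Suppose that all eigenvalues of a matrix $D$ have real part greater than $\alpha>0$. Then, in a suitable Euclidean norm, $I-rD$ has operator norm at most $1-\alpha r$ for small $r>0$. Since $I-\Pi$ maps into $\cH$, it follows that for every $0<\alpha<\alpha^*$
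\begin{equation}\label{contr}
|\Psi_{i,k}-\Pi|=|\Psi_{i,k}(I-\Pi)|\le C\exp\Big(-\alpha\sum_{t=i+1}^kr_t\Big).
\end{equation}
Dominated convergence gives $\varepsilon_k\to0$ under Assumption \ref{ass1}.

From now on Assumption \ref{ass2} holds. By \eqref{contr}, the first two terms of $e_k^2$ are $O(k^{-\gamma})$ if $\gamma<1$, and $O(\sum_{i\le k}i^{-2}(i/k)^{2c\alpha})$ if $\gamma=1$. Therefore
\begin{equation}\label{eps-rate}
\varepsilon_k=O(k^{1/2-\gamma})\ \text{ if }\theta>1/2,\qquad \varepsilon_k=O(k^{-\gamma_1})\ \text{ if }\theta\ge1/2 .
\end{equation}

\subsection{Systems with one time scale}

A {\em family of scale} $\tau\in(0,1]$ is the linear space of sequences $(f_k)_{k\ge0}$ obtained from the solutions of a finite-dimensional system
\begin{equation}\label{family}
w_{k-1}=\big(I-k^{-\tau}M+O(k^{-2\tau})\big)w_k,\qquad f_k=k^{-\tau'}(K+o(1))w_k\qquad(k>k_0).
\end{equation}
Here $f_0,\dots,f_{k_0}$ are linear functions of $w_{k_0}$, and $\tau'=1$ if $\tau=1$. We require that the eigenvalues of $M$ have positive real parts, and that $Kw=KMw=0$ implies $w=0$. Put
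\[
\|f\|_n^2=\sum_{k=1}^n|f_k|^2,\qquad \lambda_{n,k}=\sup_{f\ne0}|f_k|/\|f\|_n .
\]
For $\tau=1$, define $\theta$, $J$ and $\omega_n$ from $M$ as in Section \ref{sec-main}, and let
\[
\omega_{n,k}=\begin{cases}(k/n)^{\theta-1/2}(1+\log(n/k))^{J-1}&\text{if }\theta>1/2,\\(\log n)^{-1/2}+(k/n)^{\theta_0}&\text{if }\theta=1/2,\end{cases}
\]
where $\theta_0\in(0,\gamma_1/2)$ is a sufficiently small constant.

\begin{lem}\label{lem-family}
For large $n$, $\|\cdot\|_n$ is a norm on the family, and the following bounds hold for $1\le k\le n$. The upper bounds for $k=1$ also hold for $k=0$.
\begin{itemize}
\item[(a)] If $\tau<1$, then $\lambda_{n,k}\le Cn^{-\tau/2}\exp(-c_0(n-k)/n^\tau)$ for some $c_0>0$.
\item[(b)] If $\tau=1$, then $\lambda_{n,k}\le Cn^{-1/2}$ for $k\ge n/2$. For some fixed $l_0$, the quantity $\max_{1\le k\le l_0}\lambda_{n,k}$ has exact order $1$ if $\theta<1/2$, and $\omega_n$ if $\theta\ge1/2$. In the latter case $\lambda_{n,k}\le Ck^{-1/2}\omega_{n,k}$.
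\end{itemize}
\end{lem}

\begin{proof}
Let $k=n-\lfloor tn^\tau\rfloor$. Uniformly in $0\le t\le1/2$, we have $w_k=(e^{-tM}+o(1))w_n$ if $\tau<1$, and $w_k=((1-t)^M+o(1))w_n$ if $\tau=1$. The function $t\mapsto Ke^{-tM}w$ vanishes near $0$ only if $w=0$. By convergence of Riemann sums,
\begin{equation}\label{window}
\sum_{n-n^\tau/2<k\le n}|f_k|^2\asymp n^{\tau-2\tau'}|w_n|^2 .
\end{equation}
This proves the assertion on the norm and the first claim of (b).

If $\tau<1$, the argument for \eqref{contr} gives $|w_k|\le C\exp(-2c_0\sum_{i=k+1}^ni^{-\tau})|w_n|$. Also $(n/k)^{\tau'}\le C\exp(c_0\sum_{i=k+1}^ni^{-\tau})$. Together with \eqref{window}, this proves (a).

Let $\tau=1$. By an argument of Levinson type (compare \cite{BL}), we show that the solutions are
\begin{equation}\label{levinson}
w_k=(I+Q_k)k^Mw,\qquad Q_k\to0,
\end{equation}
with $w$ a constant vector. Write the one-step matrix as $E_k+P_k$, where $E_k=(1-1/k)^M$ and $P_k=O(k^{-2})$. We need
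\[
Q_{k-1}=E_kQ_kE_k^{-1}+D_k,\qquad D_k=P_k(I+Q_k)E_k^{-1}.
\]
Let $\mathcal AQ=MQ-QM$. Let $\mathcal P_+$ and $\mathcal P_-$ be the spectral projections of $\mathcal A$ for non-negative and negative real parts. It is enough to solve
\[
Q_k=\sum_{i>k}\Big(\frac k{i-1}\Big)^{\mathcal A}\mathcal P_+D_i-\sum_{k_1<i\le k}\Big(\frac k{i-1}\Big)^{\mathcal A}\mathcal P_-D_i\qquad(k\ge k_1).
\]
The first kernel is $O((\log i)^C)$, and the second is $O((i/k)^s)$ for some $s>0$. For large $k_1$ the right side is thus a contraction on bounded sequences, and its fixed point tends to zero. This proves \eqref{levinson}.

Put $\phi(t)=e^{t(M-I/2)}w$ and $t_n=\log n$. By \eqref{levinson}, and by \eqref{window} on dyadic blocks,
\[
\|f\|_n\asymp\|\phi\|_{L^2[0,t_n]},\qquad |f_k|\le Ck^{-1/2}|\phi(\log k)|,\qquad \max_{1\le k\le l_0}|f_k|\asymp|w| .
\]
Up to constants, we may treat each complex generalized eigenspace of $M$ separately. Let its eigenvalue have real part $1/2+s$, and let $J'$ be its largest block size. Then $e^{-st}|\phi(t)|$ is the norm of a polynomial of degree less than $J'$. Consider $\sup_w|\phi(t)|/\|\phi\|_{L^2[0,t_n]}$ for $0\le t\le t_n$.
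\begin{itemize}
\item If $s>0$, then $\|\phi\|_{L^2[0,t_n]}\asymp|\phi(t_n)|$, so the supremum has order $e^{-s(t_n-t)}(1+t_n-t)^{J'-1}$.
\item If $s=0$, it has order $t_n^{-1/2}$, by rescaling and the equivalence of norms on polynomials of bounded degree.
\item If $s<0$, it has order $1$ at $t=0$.
\end{itemize}
These estimates prove (b).
\end{proof}

\subsection{Decomposition of the coefficients}\label{app-dec}

For $(x_n,y_n)\in\mathcal K$, solve backwards
\begin{equation}\label{adjoint}
x_{k-1}=(I-r_kL)x_k+q_kWy_k,\qquad y_{k-1}=(1-q_k)y_k,
\end{equation}
and put $f_k=r_kx_k+q_ky_k$ for $k\ge1$ and $f_0=x_0$. The dynamics gives
\[
x_n^\top\bZ_n+y_n^\top\bN_n=f_0^\top\bZ_0+\sum_{k=1}^nf_k^\top\bxi_k .
\]
The recursion preserves $\mathcal K$ and is invertible for large $k$. So these solutions are restrictions of a fixed space of solutions, of dimension $2N-1$, defined for all $k\ge0$.

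Every $\bu\in\R^{2N}$ has the form $(x_n,y_n)+t(\pi,0)$, and $\tZ_n-\Zi=-\sum_{k>n}r_k\pi^\top\bxi_k$. Hence $\bu^\top\Sigma_n\bu=\|f\|_n^2+t^2\rho_n^2$. When $\Sigma_n$ is invertible, it follows that
\begin{equation}\label{lever}
|B_{n,k}|\asymp\sup_f\frac{|f_k|}{\|f\|_n}\quad(0\le k\le n),\qquad |B_{n,k}|\asymp\frac{r_k}{\rho_n}\quad(k>n),\qquad |\kappa_n|\ge\rho_n .
\end{equation}
The last inequality comes from the direction $\bu=(\pi,0)$.

\smallskip\noindent{\bf Case $\nu=\gamma$, $q\ne c$.}
The solutions $w_k=(x_k,y_k)$ form one family of scale $\gamma$, with $M(x,y)=(cLx-qWy,qy)$ and $K(x,y)=cx+qy$. Indeed, $Kw=0$ implies $KMw=q(q-c)y$.

\smallskip\noindent{\bf Case $\nu\ne\gamma$.}
The solution space is the direct sum of three families.

(F1) Take $y_k=0$ and $x_k\in\cH$. This family has scale $\gamma$, with $M=cL_0$.

(F2) Take multiples of $(x_k,y_k)=\bar a_k(-\pi,\pi)$, for which $f_k=(q_k-r_k)\bar a_k\pi$. This family has scale $\nu$. If $\nu<1$, use $w_k=\bar a_k$ and $M=q$. If $\nu=1$, use $w_k=k^{1-\gamma}\bar a_k$ and $M=q+1-\gamma>q$.

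(F3) For $y\in\cH$ take $y_k=\bar a_ky$, with $x_k\in\cH$ chosen as follows. If $\nu<\gamma$, let $x_{k_0}=0$ for a large $k_0$. For $k>k_0$,
\[
\frac{|x_k|}{\bar a_k}\le(1+Cr_k)\Big((1-q_k)\frac{|x_{k-1}|}{\bar a_{k-1}}+Cq_k|y|\Big).
\]
As $r_k=o(q_k)$, this gives $|x_k|\le C\bar a_k|y|$, and so $f_k=a_k(I+o(1))y$.

If $\nu>\gamma$, let $x_k=\sum_{i>k}a_i\Psi_{k,i-1}Wy$. Now $q_t$ and $1/t$ are $o(r_t)$. Hence, as $k\to\infty$ and uniformly in $i>k$,
\[
\log\frac{a_i/r_i}{a_k/r_k}=o\Big(1+\sum_{t=k+1}^ir_t\Big).
\]
On $\cH$ we have the telescoping identity $\sum_{i>k}r_i\Psi_{k,i-1}=L_0^{-1}$. With \eqref{contr}, this shows that the series converges and that $r_kx_k=a_k(L_0^{-1}W+o(1))y$. Thus $f_k=a_k(L_0^{-1}+o(1))y$. In both cases (F3) is a family of scale $\nu$, with $w_k=y_k$ and $M=qI$.

The members of (F2) take values in $\R\pi$, and those of (F1) and (F3) in the complementary space $\cH$. Moreover, (F1) and (F3) are asymptotically orthogonal. To see this, let $\tau_1<\tau_2$ be their scales and apply Lemma \ref{lem-family}. A unit member of scale $\tau_1$ has norm $O(e^{-c_0R})$ outside the last $Rn^{\tau_1}$ indices, while a unit member of scale $\tau_2$ has norm $o(1)$ on those indices. Therefore $\|f\|_n$ is comparable to the sum of the norms of its three components. The supremum in \eqref{lever} is then comparable to the sum of the three quantities $\lambda_{n,k}$.

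\smallskip
In both cases $\Sigma_n$ is invertible for large $n$. Lemma \ref{lem-family} and \eqref{lever} prove the assertion for $\theta<1/2$, and also (4). For $\theta\ge1/2$ they give
\begin{equation}\label{profile}
|B_{n,k}|\le C\big(\phi_{n,k}+k^{-1/2}\omega_{n,k}\ind_{\{k\le n\}}\big),
\end{equation}
and $\|\beta_n\|_\infty$ obeys the bound for $k=1$. Here $\omega_{n,k}$ refers to \eqref{defM} and is zero if $\theta=\infty$, while
\[
\phi_{n,k}=\sum_{\tau\in\{\gamma,\nu\},\ \tau<1}n^{-\tau/2}e^{-c_0(n-k)/n^\tau}\quad(k\le n),\qquad \phi_{n,k}=n^{\gamma-1/2}k^{-\gamma}\quad(k>n).
\]

\smallskip\noindent{\bf Case $\nu=\gamma$, $q=c$, $\theta>1/2$.}
Only the directions $\bu=(0,y)$ are now used. Write $y=\hat y+t\pi$ with $\hat y\in\cH$, so that $w_n=(-t\pi,y)$. The system still has the form \eqref{family}, although the condition on $K$ fails. The upper bounds on $|w_k|$ in terms of $|w_n|$, and \eqref{levinson}, do not use that condition.

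For a small fixed $s>0$ and $n-sn^\gamma\le k\le n$, the $\cH$-component of $f_k$ has norm at least $n^{-\gamma}|\hat y|/C$, because $K(0,\hat y)=c\hat y$. So $\|f\|_n^2+t^2\rho_n^2\ge n^{-\gamma}|y|^2/C$. This gives invertibility and \eqref{profile}.

It remains to prove (4). If $\theta>\gamma$, then $q_k-r_k=O(k^{-2\gamma})$ gives $\sum_{k\le n}(r_k|d_{n,k}|+d_{n,k}^2)=o(\rho_n^2)$. The direction $y=\pi$ then shows that $|\kappa_n|\ge\rho_n/2$ for large $n$, which suffices.

Otherwise $\theta\le\gamma=1$ and $\cE_n'\asymp\omega_n\asymp\sqrt n\,|n^{-M}|$. In the coordinates $(x+y,y)$ we have $M=cL_0\oplus cI$, and $K$ is $c$ times the first coordinate. There are two possibilities.
\begin{itemize}
\item If $|n^{-cL_0}|=O(n^{-c})$, take $y=\pi$. Since $q_1=1>r_1$, we get $|d_{n,1}|/\widetilde\sigma_n\asymp n^{1/2-c}\asymp\omega_n$.
\item If not, then $n^{-c}=o(|n^{-cL_0}|)$. Take a unit $y\in\cH$ maximizing $|n^{-cL_0}y|$. In \eqref{levinson} we then have $w=(n^{-cL_0}y,0)+o(|n^{-M}|)$. So $|f_k|\ge|n^{-M}|/C$ for a fixed large $k$, while $\|f\|_n\le Cn^{-1/2}$.
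\end{itemize}
In each case (4) follows.

\subsection{Computation of the sums}

We deduce (1)--(3) from \eqref{profile} and \eqref{eps-rate}, treating the two terms of \eqref{profile} separately.

For $k\le n/2$, the term $\phi_{n,k}$ decays faster than any power of $n$. Also $\sum_k\phi_{n,k}^2\le C$ and $\sup_k\phi_{n,k}\le C(n^{-\nu/2}+n^{-\gamma/2})$, where $n^{-\gamma/2}\le n^{1/2-\gamma}$. By the Cauchy--Schwarz inequality, $\sum_kr_k\phi_{n,k}\le Cn^{1/2-\gamma}$. So this term satisfies (1)--(3).

If $\theta=1/2$, then $\omega_{n,k}\le C\omega_nk^{\theta_0}$. The series $\sum k^{2\theta_0-1}\varepsilon_k$ and $\sum k^{\theta_0-1/2}r_k$ converge, and (1)--(3) follow.

If $1/2<\theta<\infty$, then
\[
k^{-1/2}\omega_{n,k}\le C\cE_n'k^{\gamma-1}t_{n,k},\qquad
t_{n,k}=\begin{cases}k^{\theta-\gamma}&\text{if }\theta\le\gamma,\\(k/n)^{(\theta-\gamma)/2}&\text{if }\theta>\gamma.\end{cases}
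\]
Since $t_{n,k}\le1$, we obtain (2) and the bounds on $\iota_l(S_n)$ and $\sup_k|B_{n,k}|$. Moreover
\[
\sum_{k\le n}k^{-1}\omega_{n,k}^2\varepsilon_k\le C\cE_n'\sum_{k\le n}k^{-1}\omega_{n,k}\le C\cE_n',
\]
which completes (1). Finally, $\sum_{k\le n}t_{n,k}/k$ is bounded if $\theta\ne\gamma$ and is $O(\log n)$ if $\theta=\gamma$. This gives (3). \qed

\section{Stable convergence and quoted results}\label{app-tools}

A sequence $(S_n)$ converges {\em stably} to the kernel $\mathcal N(0,\Lambda)$, with $\Lambda$ random, if $E[Yf(S_n)]\to E[Yf(\Lambda^{1/2}G)]$ for every bounded random variable $Y$ and every bounded continuous $f$. Here $G$ is independent of $(Y,\Lambda)$. The following is a special case of \cite[Corollary 3.1]{HH}, combined with the Cram\'er--Wold device.

\begin{theo}\label{th-mart}
Let $(D_{n,v})_{v\le v_n}$ be rows of $\R^d$-valued martingale differences for a fixed filtration $(\cG_v)$, with $v_n\uparrow\infty$. If $\max_v\|D_{n,v}\|_\infty\to0$ and $\sum_vE[D_{n,v}D_{n,v}^\top|\cG_{v-1}]\to\Lambda$ in probability, then $\sum_vD_{n,v}\to\mathcal N(0,\Lambda)$ stably.
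\end{theo}

Rosenthal's inequality \cite[Theorem 2.12]{HH} states that, for real martingale differences $D_v$ and $s\ge2$,
\[
E\Big|\sum_vD_v\Big|^s\le C_s\Big(E\Big(\sum_vE[D_v^2|\cG_{v-1}]\Big)^{s/2}+\sum_vE|D_v|^s\Big).
\]

\begin{theo}[Shao and Zhang {\cite[Corollary 2.3]{SZ}}]\label{th-SZ}
Let $X_1,\dots,X_n$ be independent, and let $Y_i$ be a centered $\R^d$-valued function of $X_i$. Suppose that $Y=\sum Y_i$ has covariance $\Lambda\ge\lambda I$, with $\lambda>0$. Let $D$ be an $\R^d$-valued function of $(X_1,\dots,X_n)$, let $\Theta\ge|D|$, and let $\Theta^{(i)}$ be a function of $(X_j)_{j\ne i}$. Then, for every convex $A$,
\begin{multline*}
|P(Y+D\in A)-P(\Lambda^{1/2}G\in A)|\\
\le\frac{259\sqrt d}{\lambda^{3/2}}\sum_iE|Y_i|^3+\frac2\lambda\Big(E[|Y|\Theta]+\sum_iE\big[|Y_i|\,|\Theta-\Theta^{(i)}|\big]\Big).
\end{multline*}
\end{theo}

\end{document}
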